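\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{questions}[lemma]{Questions}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Aperiodic $N$-continued fractions]{Aperiodic $\boldsymbol{N}$-continued fractions in almost every class of quadratic irrationals}
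\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anselm and Weintraub conjectured that, for $N\ge2$, the greedy $N$-continued fraction expansion of a quadratic irrational need not be eventually periodic. We show that this failure of Lagrange's theorem is widespread whenever $N$ is a prime power. If quadratic irrationals are ordered by their fundamental units, then almost every one of them is $\GL_2(\Z[1/N])$-equivalent to a number with an aperiodic expansion. When $N$ is an odd prime, one of its own iterates under the Gauss map is such a number. Among the reduced quadratic irrationals with unit at most $H$, a proportion of at least $c/\sqrt{\log H}$ is aperiodic. We also obtain aperiodic numbers in every real quadratic field and infinitely many explicit aperiodic square roots. For instance, $\sqrt2$ is aperiodic for $N=13$. The proofs rest on an integer, the {\it flux}, which is computed from one period of the regular continued fraction and whose nonvanishing forces aperiodicity.
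\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Fix an integer $N\ge1$. Each irrational $x\in(0,1)$ can be written in exactly one way as
\[
x=\cfrac{N}{d_1+\cfrac{N}{d_2+\ddots}}\qquad\text{with integers } d_n\ge N.
\]
This is the {\it greedy $N$-continued fraction expansion} (greedy NCF expansion) of $x$. Continued fractions with constant numerator $N$ go back to Burger {\it et al.}~\cite{BGKWY}. For $N=1$, Lagrange's theorem says that the digits are eventually periodic precisely when $x$ is a quadratic irrational. Consequently, characteristic Sturmian sequences with quadratic slope are morphic. Langeveld, Rossi, and Thuswaldner~\cite{LRT} extended much of the Sturmian theory to the {\it NCF sequences} $\omega(x,N)$, and they point to quadratic irrationals as a place where the analogy seems to break down.

Indeed, Anselm and Weintraub~\cite[Conjecture~2.3]{AW} were led by extensive computations to conjecture that Lagrange's theorem fails for $N\ge2$. Further numerical support was given by Dajani, Kraaikamp, and van der Wekken~\cite{DKW}. The closest published result that we know of is due to Kraaikamp and Langeveld~\cite{KL}. They find aperiodic quadratic irrationals for certain $(N,\alpha)$-expansions, which are not greedy and only use digits coprime to $N$. In their examples the discriminant is multiplied by $N^2$ at every step. Greedy expansions have no such monotonicity. Every string of digits $d_n\ge N$ can occur, and the discriminant moves down as well as up.

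In this article we prove aperiodicity of greedy expansions without following the digits. We do this for all prime powers $N$, both for explicit square roots and for some member of almost every class of quadratic irrationals.

\subsection{Outline of the paper}
Section~\ref{sec:prel} collects what we need about reduced numbers and lattices in real quadratic fields.

In Section~\ref{sec:flux} we regard NCF expansions with $N=p^j$ as walks on a $(p+1)$-regular tree. A periodic walk that enters a branch in which the discriminant grows has to leave this branch again. We count the entrances and exits of all walks together and express their difference, the {\it flux}, in terms of a regular continued fraction. If the flux is not zero, then some of the walks are aperiodic (Theorem~\ref{thm:flux}).

Section~\ref{sec:explicit} contains explicit results. For each prime power $N$ we give infinitely many aperiodic square roots, such as $\sqrt{2261}$ for $N=2$ and $\sqrt{176}$ for $N=3$. We also find aperiodic numbers in every real quadratic field. The corresponding NCF sequences have quadratic letter frequencies but are not morphic.

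Our main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:typical}. We order the reduced quadratic irrationals by their fundamental units and use a central limit theorem to show that the flux is rarely small. It follows that almost every one of them is $\GL_2(\Z[1/N])$-equivalent to an aperiodic number, and that a proportion of at least $c/\sqrt{\log H}$ of those with unit at most $H$ is itself aperiodic.

We do not treat numerators with two distinct prime factors, and we do not prove that the aperiodic numbers have positive density. These problems are discussed in Section~\ref{sec:persp}.

\section{Preliminaries}\label{sec:prel}

Throughout, $K\subset\R$ is a real quadratic field and $y'$ is the conjugate of $y\in K$. A {\it lattice} is a subgroup $\langle v,w\rangle=\Z v+\Z w$ of $K$ of rank two.

\subsection{$\boldsymbol N$-reduced numbers}
For irrational $x\in(0,1)$ let $T_N(x)=\frac Nx-\lfloor\frac Nx\rfloor$. The greedy digits of $x$ are $d_n=\lfloor N/T_N^{n-1}(x)\rfloor$. They are eventually periodic if and only if the $T_N$-orbit of $x$ is finite. In this case we call $x$ {\it $N$-periodic}, and otherwise {\it $N$-aperiodic}. For $x>1$ these terms refer to the fractional part of $x$.

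\begin{definition}[Reduced number and reduced basis]
A quadratic irrational $x$ is {\it $N$-reduced} if $0<x<1$ and $x'<-N$. It is {\it reduced} if it is $1$-reduced. A basis $(v,w)$ of a lattice is {\it reduced} if $v>0$ and $w/v$ is reduced.
\end{definition}

The next lemma expresses the invertibility of the natural extension of $T_N$ ({\it cf.}~\cite{AW,DKW}).

\begin{lemma}\label{lem:perm}
The map $T_N$ permutes the $N$-reduced elements of $K$. In particular, if $x$ is $N$-reduced and $N$-periodic, then $T_N^m(x)=x$ for some $m\ge1$.
\end{lemma}

\begin{proof}
Let $x$ be $N$-reduced and $y=T_N(x)=N/x-d$. Then $-d-1<y'<-d\le-N$. Thus $y$ is $N$-reduced, and it determines $d=\lfloor-y'\rfloor$ and hence $x$. Conversely, if $y$ is $N$-reduced and $d=\lfloor -y'\rfloor$, then $N/(d+y)$ is $N$-reduced and is mapped to $y$.
\end{proof}

\subsection{Regular continued fractions}\label{sec:rcf}
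The following notation is used in all later sections; see \cite{RS} for the classical facts. A reduced number $z$ has a purely periodic regular expansion $z=[0;\overline{a_1,\ldots,a_\ell}]$. We do not require the period $\ell$ to be minimal. Extend $(a_n)$ periodically to all $n\in\Z$ and put $z_n=[0;a_{n+1},a_{n+2},\ldots]$. The proof of Lemma~\ref{lem:perm} with $N=1$ shows that
\begin{equation}\label{eq:digits}
\lfloor 1/z_n\rfloor=a_{n+1},\qquad \lfloor -z_n'\rfloor=a_n.
\end{equation}
For a word $u=a_1\cdots a_\ell$ over the positive integers let $A(u)=\mat011{a_1}\cdots\mat011{a_\ell}$. Define integers $P_n,Q_n$ for $n\in\Z$ by $(P_{-1},Q_{-1})=(1,0)$, $(P_0,Q_0)=(0,1)$, and
\[
(P_n,Q_n)=a_n(P_{n-1},Q_{n-1})+(P_{n-2},Q_{n-2}).
\]
The {\it period matrix} $A=A(a_1\cdots a_\ell)$ then satisfies
\[
A=\begin{pmatrix}P_{\ell-1}&P_\ell\\Q_{\ell-1}&Q_\ell\end{pmatrix},\qquad
\begin{pmatrix}P_{n+\ell}\\Q_{n+\ell}\end{pmatrix}=A\begin{pmatrix}P_n\\Q_n\end{pmatrix}.
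\]

Put $M=\langle1,z\rangle$ and $w_n=(-1)^n(Q_nz-P_n)$. Then $w_n/w_{n-1}=z_n$, and $(w_{n-1},w_n)$ is a reduced basis of $M$. The number $\theta=w_{\ell-1}=(Q_\ell+Q_{\ell-1}z)^{-1}$ is a unit of norm $(-1)^\ell$ with $w_{n+\ell}=\theta w_n$. By Lagrange's theorem, every lattice is a positive multiple of a lattice $M$ of this kind.

\begin{lemma}\label{lem:bases}
The reduced bases of $M$ are exactly the pairs $(w_{n-1},w_n)$ with $n\in\Z$.
\end{lemma}

\begin{proof}
Let $(v,w)$ be a reduced basis, so that $0<w<v$, $v'w'<0$, and $|v'|<|w'|$. Consider a nonzero $y=rv+sw\in M$. If $r\ne0$ and $rs\ge0$, then $|y|\ge v$. In all other cases $|y'|\ge|w'|$. Hence no nonzero $y\in M$ satisfies both $|y|<v$ and $|y'|<|w'|$.

Choose $n$ with $w_n<v\le w_{n-1}$. If $v<w_{n-1}$, this property for $(w_{n-1},w_n)$ gives $|w_n'|\le|v'|<|w'|$, and then $y=w_n$ violates it for $(v,w)$. Thus $v=w_{n-1}$, and so $w\in\{w_n,v-w_n\}$. The second option would give $(w/v)'=1-z_n'>0$.
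\end{proof}

\subsection{The tree of lattices}
For a lattice $L$ let $f_L(y)=\kappa yy'$, where the rational number $\kappa>0$ is chosen so that $f_L$ is a primitive integral quadratic form on $L$. Its discriminant $\Delta(L)$ does not change when $L$ is multiplied by an element of $K^\times$. We identify $(X,Y)\in\Z^2$ with $X-Yz\in M$ and write $f(X,Y)=f_M(X-Yz)$. Thus $f$ is the homogenized minimal polynomial of $z$. Since $z$ is a fixed point of $A$, the form
\begin{equation}\label{eq:form}
h(X,Y)=\det\left(\binom XY,\,A\binom XY\right)=Q_{\ell-1}X^2+(Q_\ell-P_{\ell-1})XY-P_\ell Y^2
\end{equation}
is an integer multiple of $f$.

Fix a prime $p$. Consider the lattices $L$ with $\Z[1/p]L=\Z[1/p]M$, and let $[L]$ be the class of $L$ modulo multiplication by powers of $p$. These classes are the vertices of a $(p+1)$-regular tree $\cT$, in which the neighbours of $[L]$ are the classes $[\Z w+pL]$ with $w\in L\setminus pL$ (see \cite[Chapter~II.1]{Serre}). In particular, the edges leaving $[M]$ are indexed by the {\it directions} $\delta\in\PP(\F_p)$. The direction of $w_n$ is
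\[
\delta_n=(P_n:Q_n)\in\PP(\F_p).
\]
Multiplication by $\theta$ is an automorphism of $\cT$. It fixes $[M]$ and acts on directions through $A$.

\begin{definition}[Ascending edge]
The oriented edge from $[L]$ to $[\Z w+pL]$ is {\it ascending} if $p\nmid f_L(w)$. The {\it branch} of an oriented edge is the component that contains its endpoint after the edge is removed from $\cT$.
\end{definition}

The following fact is familiar from isogeny graphs of elliptic curves~\cite{Kohel}. Branches of $\cT$ also appear in the work of Aka and Shapira~\cite{AS} on regular continued fractions.

\begin{lemma}\label{lem:asc}
Let $e$ be an ascending edge starting at $[L]$. Then all edges of its branch that point away from $[L]$ are ascending, and a vertex of the branch at distance $k$ from $[L]$ has discriminant $p^{2k}\Delta(L)$.
\end{lemma}

\begin{proof}
Choose a basis $(w,v)$ of $L$ such that $e$ ends at $[\langle w,pv\rangle]$. Then $f_L(Xw+Yv)=\alpha X^2+\beta XY+\gamma Y^2$ with $p\nmid\alpha$. The form $\alpha X^2+p\beta XY+p^2\gamma Y^2$ is primitive, so it is the form of $\langle w,pv\rangle$. Its discriminant is $p^2\Delta(L)$. Its only zero modulo $p$ is the direction of $pv$, which leads back to $[pL]=[L]$. The lemma follows by induction on $k$.
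\end{proof}

\section{The flux of $N$-continued fraction expansions}\label{sec:flux}

From now on $N=p^j$ with $p$ prime and $j\ge1$.

\subsection{Expansions as walks}

\begin{definition}[Step]
A {\it step} is a pair $(v,w)\in K^2$, taken modulo multiplication by powers of $p$, such that $v>0$, the quotient $w/v$ is $N$-reduced, and $[\langle v,w\rangle]$ is a vertex of $\cT$. Its {\it value} is $w/v$. Its {\it path} is
\[
[\langle v,w\rangle],\ [\langle pv,w\rangle],\ \ldots,\ [\langle p^jv,w\rangle],
\]
which is a path of length $j$ in $\cT$ without backtracking.
\end{definition}

For a step with value $x$ put $F(v,w)=(w,Nv-dw)$, where $d=\lfloor N/x\rfloor$. This is a step with value $T_N(x)$. By Lemma~\ref{lem:perm}, $F$ is a bijection of the set of steps, and it commutes with multiplication by $\theta$. Since $\langle w,Nv-dw\rangle=\langle Nv,w\rangle$, the path of $F(s)$ starts where the path of $s$ ends. Thus the paths of the steps $F^k(s)$, $k\in\Z$, join up to a two-sided infinite walk on $\cT$, the {\it walk of $s$}. We say that $s$ {\it crosses} an oriented edge $e$ if its path traverses $e$ in the direction of $e$. The reverse of $e$ is denoted by $\bar e$.

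\begin{lemma}\label{lem:return}
Let $e$ be an ascending edge and let $s$ be a step with $N$-periodic value. If $s$ crosses $e$, then $F^k(s)$ crosses $\bar e$ for some $k>0$. If $s$ crosses $\bar e$, then $F^k(s)$ crosses $e$ for some $k<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:perm} there are $m\ge1$ and a positive $\lambda\in K$ with $F^m(s)=\lambda s$. Multiplication by $\lambda$ preserves $\Z[1/p]M$. Hence it is an automorphism of $\cT$, and it shifts the walk of $s$ by $m$ steps. In particular, the discriminant is bounded along this walk.

Let $[L]$ be the initial vertex of $e$; the walk visits $[L]$. If the assertion fails, then the walk stays in the branch of $e$ for all sufficiently late times, or for all sufficiently early times. By Lemma~\ref{lem:asc} it visits only finitely many vertices of this branch. So a positive power of $\lambda$ fixes a vertex. As $\cT$ is locally finite, a positive power of $\lambda$ fixes $[L]$ as well. But then the walk visits $[L]$ at arbitrarily late and arbitrarily early times, a contradiction.
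\end{proof}

Next we list the steps whose path contains $[M]$.

\begin{definition}[Passage]
A {\it passage} of $z$ is a pair $(n,i)\in\Z\times\{0,\ldots,j\}$ with
\[
a_n\ge p^{j-i}\qquad\text{and}\qquad a_{n+1}\ge p^i.
\]
We write $c_n$ for the number of passages with first entry $n$.
\end{definition}

\begin{lemma}\label{lem:passage}
The steps whose path contains $[M]$ correspond bijectively to the passages, with $(n,i)$ corresponding to the step $(p^{-i}w_{n-1},w_n)$ of value $p^iz_n$. If $i<j$, its path leaves $[M]$ along the edge with direction $\delta_n$. If $i>0$, it arrives at $[M]$ along the edge with direction $\delta_{n-1}$.
\end{lemma}

\begin{proof}
Suppose that $[\langle p^iv,w\rangle]=[M]$ for a step $(v,w)$ and some $0\le i\le j$. Scale the step by a power of $p$ so that $\langle p^iv,w\rangle=M$. Since $w/v$ is $N$-reduced and $p^i\le N$, the basis $(p^iv,w)$ is reduced. By Lemma~\ref{lem:bases} it equals $(w_{n-1},w_n)$ for a unique $n$. On the other hand, $p^iz_n$ is $N$-reduced if and only if $1/z_n>p^i$ and $-z_n'>p^{j-i}$. By \eqref{eq:digits} this means that $(n,i)$ is a passage. The vertices after and before $[M]$ on the path are $[\langle pw_{n-1},w_n\rangle]=[\Z w_n+pM]$ and $[\langle w_{n-1},pw_n\rangle]=[\Z w_{n-1}+pM]$.
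\end{proof}

\subsection{The flux and its consequences}
Let $E$ be a finite $\theta$-invariant set of oriented edges and let $\bar E$ be the set of their reverses. Denote by $\cC(E)$ the set of pairs $(s,e)$ in which the step $s$ crosses the edge $e\in E$. The group $\theta^\Z$ acts freely on $\cC(E)$. There are only finitely many orbits, because a power of $\theta$ fixes the initial vertices of all edges in $E$, and Lemma~\ref{lem:passage} applies to each of these vertices.

\begin{definition}[Flux]
The {\it flux} through $E$ is the integer
\[
\Phi(E)=|\cC(E)/\theta^\Z|-|\cC(\bar E)/\theta^\Z|.
\]
For an $A$-invariant set $\Omega\subset\PP(\F_p)$ we write $\Phi(\Omega)$ for the flux through the edges that leave $[M]$ in a direction from $\Omega$.
\end{definition}

This is an analogue of the index of a permutation of $\Z$ with bounded displacement, that is, of the net number of points moved across a cut ({\it cf.}~\cite{GNVW}). Replacing $\ell$ by $k\ell$ multiplies the flux by $k$.

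\begin{theorem}\label{thm:flux}
Let $N=p^j$ and let $z=[0;\overline{a_1,\ldots,a_\ell}]$.
\begin{enumerate}
\item For each $A$-invariant set $\Omega\subset\PP(\F_p)$ we have
\begin{equation}\label{eq:flux}
\Phi(\Omega)=\sum_{1\le n\le\ell,\ \delta_n\in\Omega}(c_n-c_{n+1}).
\end{equation}
\item If all edges of $E$ are ascending and $\Phi(E)\ne0$, then some step has an $N$-aperiodic value. This value lies in the $\GL_2(\Z[1/N])$-orbit of $z$.
\item If $\Omega$ is $A$-invariant and contains no zero of $f$ modulo $p$, then there are at least $|\Phi(\Omega)|$ passages $(n,i)$ with $1\le n\le\ell$ for which $p^iz_n$ is $N$-aperiodic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Multiplication by $\theta$ sends the passage $(n,i)$ to $(n+\ell,i)$. By Lemma~\ref{lem:passage}, each $n\in\{1,\ldots,\ell\}$ with $\delta_n\in\Omega$ contributes the passages $(n,i)$ with $i<j$ positively, and the passages $(n+1,i)$ with $i>0$ negatively. Each of the two excluded pairs $(n,j)$ and $(n+1,0)$ is a passage if and only if $a_{n+1}\ge N$. So the contribution is $c_n-c_{n+1}$.

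(2) A walk on a tree traverses $e$ and $\bar e$ alternately. Send each $(s,e)\in\cC(E)$ with $N$-periodic value to the next crossing of $\bar e$ on the walk of $s$. By Lemma~\ref{lem:return} this is a bijection between the elements of $\cC(E)$ and of $\cC(\bar E)$ with $N$-periodic value. It commutes with $\theta$, so these elements cancel in $\Phi(E)$. Hence one of the sets $\cC(E)$, $\cC(\bar E)$ contains at least $|\Phi(E)|$ orbits with $N$-aperiodic value. Finally, each step $(v,w)$ is a basis of the $\Z[1/p]$-module spanned by $1$ and $z$, which gives the last assertion.

(3) The edges with directions in $\Omega$ are ascending. A path leaves $[M]$ at most once and arrives at $[M]$ at most once. Thus the orbits found in the proof of (2) belong to distinct passages modulo $\ell$.
\end{proof}

If an edge is crossed in one direction only, we can name the aperiodic number.

\begin{corollary}\label{cor:trap}
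Let $(n,i)$ be a passage with $i<j$ and $p\nmid f(P_n,Q_n)$. Suppose that there is no passage $(m+1,i')$ with $i'>0$ and $\delta_m=\delta_n$. Then $p^iz_n$ is $N$-aperiodic. If $N=p$, it is enough to exclude such passages for $m\equiv n\pmod 2$.
\end{corollary}

\begin{proof}
Let $s$ be the step of $(n,i)$. If its value is $N$-periodic, then by Lemmas~\ref{lem:return} and~\ref{lem:passage} some $F^k(s)$ is the step of a passage $(m+1,i')$ with $i'>0$ and $\delta_m=\delta_n$. This proves the first assertion.

If $N=p$, the steps $s,\ldots,F^k(s)$ form a closed walk of length $k+1$ on a tree, so $k$ is odd. The map $F$ changes the sign of the conjugate of the first entry of a step. Hence $w_{n-1}'$ and $w_m'$ have opposite signs, which means that $m\equiv n\pmod2$.
\end{proof}

When applying this corollary, note that a passage $(m+1,i')$ with $i'>0$ requires $a_{m+2}\ge p$.

\section{Explicit aperiodic expansions}\label{sec:explicit}

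\subsection{Square roots}

\begin{proposition}
The number $\sqrt2$ is $13$-aperiodic.
\end{proposition}

\begin{proof}
We have $T_{13}(\sqrt2-1)=\sqrt{338}-18=[0;\overline{2,1,1,2,36}]=:z$. Here $f=X^2+36XY-14Y^2$, and $(0,0)$ is a passage with $13\nmid f(0,1)$. The matrix $A=\mat{5}{182}{13}{473}$ is scalar modulo $13$, so $\delta_m$ has period $5$. The inequality $a_{m+2}\ge13$ holds only for $m\equiv3\pmod5$, and $\delta_3=(2:5)\ne(0:1)=\delta_0$. Now apply Corollary~\ref{cor:trap}.
\end{proof}

\begin{theorem}\label{thm:sqrt}
For each prime power $N=p^j$ there are infinitely many integers $D$ for which $\sqrt D$ is $N$-aperiodic. The following values have this property whenever $2a\ge N$.
\begin{enumerate}
\item For odd $p$, take $a=kp(p+2)-\frac{p+1}2$ and $D=a^2+2k(p+1)-1$, where $k\ge1$ and $p\nmid 2k-1$.
\item For $p=2$, take $a=80k+47$ and $D=a^2+88k+52$, where $k\ge0$.
\end{enumerate}
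\end{theorem}

\begin{proof}
(1) Let $r=D-a^2$ and $z=[0;\overline{p,1,p,2a}]$. Since $2a(p+1)+1=rp(p+2)$, we have
\[
A=\begin{pmatrix}p+1&rp(p+2)\\p(p+2)&2ap(p+2)+p+1\end{pmatrix}\equiv I\pmod p.
\]
By \eqref{eq:form}, $f=X^2+2aXY-rY^2$, so that $z=\sqrt D-a$. The pair $(0,0)$ is a passage, and $f(0,1)=-r\equiv1-2k\not\equiv0\pmod p$. The directions $\delta_0,\ldots,\delta_3$ are $(0:1)$, $(1:0)$, $(1:1)$, $(1:0)$, and they repeat with period $4$. Thus $\delta_m=\delta_0$ forces $4\mid m$ and $a_{m+2}=1$. By Corollary~\ref{cor:trap}, $z$ is $N$-aperiodic.

(2) Let $r=22k+13$ and $z=[0;\overline{3,1,1,1,3,a}]$. Since $11a+3=40r$, we have
\[
A=\begin{pmatrix}11&40r\\40&40a+11\end{pmatrix}\equiv I\pmod2.
\]
Hence $f=X^2+aXY-rY^2$, which has no zero modulo $2$. Moreover, $2z=\sqrt D-a$ is the fractional part of $\sqrt D$. The directions $\delta_0,\ldots,\delta_5$ are
\[
(0:1),\ (1:1),\ (1:0),\ (0:1),\ (1:1),\ (1:0),
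\]
and they repeat with period $6$.

For $j\ge2$ we apply Corollary~\ref{cor:trap} to the passage $(0,1)$, whose value is $2z$. We have $\delta_m=\delta_0$ only for $m\equiv0,3\pmod6$. There is no passage $(1,i')$ with $i'>0$, because $a_2=1$. There is no passage $(4,i')$ at all, because $a_4a_5=3<N$.

For $j=1$ we use the passage $(1,0)$, whose value is $z_1=T_2(2z)$. If $m$ is odd and $\delta_m=\delta_1$, then $m\equiv1\pmod 6$ and $a_{m+2}=1$. So Corollary~\ref{cor:trap} applies again.
\end{proof}

\subsection{Arbitrary real quadratic fields}
For prime numerators and period four, there is a simple sufficient condition.

\begin{proposition}\label{prop:four}
Let $z=[0;\overline{a,b,c,d}]$ with $b<p\le d$, and put $U=bcd+b+d$ and $V=abd+b+d$. If $p\nmid U$ and $V/U$ is not a nonzero square modulo $p$, then $z$ is $p$-aperiodic.
\end{proposition}

\begin{proof}
The form $h$ in \eqref{eq:form} is $A$-invariant, and $h(P_0,Q_0)=-P_4=-U$. Conjugating $A$ by $A(ab)\in\SL_2(\Z)$ gives the period matrix of $[0;\overline{c,d,a,b}]$, so $h(P_2,Q_2)=-V$. The pair $(0,0)$ is a passage with $p\nmid f(0,1)$. If $m$ is even and $a_{m+2}\ge p$, then $m\equiv2\pmod4$ and $h(P_m,Q_m)=-V$. By hypothesis this excludes $\delta_m=\delta_0$, and Corollary~\ref{cor:trap} applies.
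\end{proof}

For example, $[0;\overline{2,1,1,3}]=(3\sqrt{11}-8)/5$ is $2$-aperiodic. The next family works for all prime powers, and we will need it again in Section~\ref{sec:typical}.

\begin{lemma}\label{lem:family}
Let $s,k>N$ be multiples of $p$ and let $z=[0;\overline{s,1,k-1,s-1}]$, taken with period $\ell=4p$. Then $A\equiv I\pmod p$, the only zero of $f$ modulo $p$ is $(1:1)$, and
\[
\Phi(\{\delta\})=\begin{cases}-pj,&\delta=(1:1),\\ j,&\delta\neq(1:1).\end{cases}
\]
\end{lemma}

\begin{proof}
We have $A=A_0^p$ with
\begin{equation}\label{eq:A0}
A_0=\begin{pmatrix}k&(s-1)k+1\\(s+1)k-1&(s^2-1)k+2\end{pmatrix}\equiv\begin{pmatrix}0&1\\-1&2\end{pmatrix}\pmod p.
\end{equation}
Modulo $p$ the matrix $A_0$ is unipotent. It fixes $\delta_2=(1:1)$ and permutes the other $p$ directions, among them $\delta_0$, cyclically. The form \eqref{eq:form} of $A_0$ is congruent to $-(X-Y)^2$. Since $(c_1,c_2,c_3,c_4)=(1,1,j+1,j+1)$, the difference $c_n-c_{n+1}$ equals $j$ for $n\equiv0\pmod4$, equals $-j$ for $n\equiv2\pmod4$, and vanishes for odd $n$. The result follows from \eqref{eq:flux}.
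\end{proof}

\begin{theorem}\label{thm:fields}
Let $N$ be a prime power. In every real quadratic field there are infinitely many $\GL_2(\Z[1/N])$-orbits that contain an $N$-aperiodic number.
\end{theorem}

\begin{proof}
Put $s=2N$. The field $K$ has arbitrarily large units $\xi$ of norm $1$ with $\xi\equiv1\pmod{ps^2}$. Write $\xi+\xi'=s^2k+2$. Then $p\mid k$, and we may assume that $k>N$. The matrix $A_0$ in \eqref{eq:A0} has trace $s^2k+2$ and determinant $1$, so the number $z$ of Lemma~\ref{lem:family} lies in $K$. By that lemma and Theorem~\ref{thm:flux}, its orbit contains an $N$-aperiodic number.

The form \eqref{eq:form} of $A_0$ has discriminant $16N^2k(N^2k+1)$, and its content divides $(s+1)P_4-(s-1)Q_3=2s$. So the part of $\Delta(M)$ prime to $p$ tends to infinity with $k$. This part is the same at all vertices of $\cT$, and thus depends only on the orbit of $z$.
\end{proof}

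\subsection{$\boldsymbol N$-continued fraction sequences}
Let $x\in(0,1)$ have greedy digits $d_n$, and let $\sigma_n$ be the substitution $0\mapsto0^{d_n}1^N$, $1\mapsto0$. The NCF sequence $\omega(x,N)$ is the limit of the words $\sigma_1\circ\cdots\circ\sigma_n(0)$. By \cite{LRT} it is uniformly recurrent, the ratio of its letter frequencies is $x$, and the sequences $\omega^{(n)}=\omega(T_N^{n-1}(x),N)$ satisfy $\omega^{(n)}=\sigma_n(\omega^{(n+1)})$. A sequence is {\it morphic} if it is the image under a morphism of the limit of the iterates of a prolongable morphism.

\begin{corollary}
Let $N$ be a prime power. Every real quadratic field contains infinitely many irrationals $x\in(0,1)$ for which $\omega(x,N)$ is not morphic.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:fields} it suffices to show that $x$ is $N$-periodic if $\omega(x,N)$ is morphic. The {\it derived sequence} on a prefix is obtained by cutting a sequence at the occurrences of this prefix and numbering the distinct pieces in order of first appearance. By Durand~\cite[Theorem~2]{Durand}, a uniformly recurrent morphic sequence has only finitely many derived sequences.

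Let $u$ be a prefix of $\omega^{(n+1)}$ that begins and ends with $0$. Each block $1^N$ in $\omega^{(n)}$ ends the image of a letter $0$, and $\sigma_n(1^k0)=0^{k+d_n}1^N$. Hence the occurrences of the prefix $\sigma_n(u)0$ in $\omega^{(n)}$ are exactly the images of the occurrences of $u$. As $\sigma_n$ is injective, the two derived sequences agree. By induction, the derived sequence of each $\omega^{(n)}$ on the prefix $0$ is a derived sequence of $\omega(x,N)$. It determines $\omega^{(n)}$, because its pieces are $0$ and $01^N$, in this order. Thus $\omega^{(n)}=\omega^{(m)}$ for some $n\ne m$. Comparing letter frequencies gives $T_N^{n-1}(x)=T_N^{m-1}(x)$.
\end{proof}

\section{Aperiodicity in almost every class}\label{sec:typical}

\subsection{Definitions and main result}
For a reduced number $z$ let $\varepsilon(z)$ be the smallest unit greater than $1$ that has norm $1$ and preserves $\langle1,z\rangle$. By Lemma~\ref{lem:bases} it equals $\theta^{-1}$ when $\ell$ is the least even period of $z$. Put
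\[
\cR(H)=\{z\text{ reduced}\,:\,\varepsilon(z)\le H\},
\]
where $z$ ranges over all real quadratic fields. This is the usual ordering by the length of the corresponding closed geodesic on the modular surface~\cite{Pollicott}. A property holds for {\it almost every} reduced $z$ if the number of exceptions in $\cR(H)$ is $o(|\cR(H)|)$ as $H\to\infty$.

\begin{theorem}\label{thm:main}
Let $N=p^j$ be a prime power.
\begin{enumerate}
\item For almost every reduced $z$, the $\GL_2(\Z[1/N])$-orbit of $z$ contains an $N$-aperiodic number.
\item If $p$ is odd, then for almost every reduced $z$ one of the numbers $p^iT_1^n(z)$ with $n\ge0$ and $0\le i<j$ is $N$-aperiodic. In particular, if $N$ is an odd prime, then almost every periodic regular continued fraction has an $N$-aperiodic cyclic shift.
\item There is a constant $c=c(N)>0$ such that, for all large $H$,
\[
|\{x\in\cR(H)\,:\,x\text{ is $N$-aperiodic}\}|\ \ge\ \frac{c}{\sqrt{\log H}}\,|\cR(H)|.
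\]
\end{enumerate}
\end{theorem}

It is convenient to count words rather than numbers. For a word $u=a_1\cdots a_\ell$ of even length $\ell>0$ put $Q(u)=Q_\ell$ and $z_u=[0;\overline{a_1,\ldots,a_\ell}]$. Let $\cW(H)$ be the set of such words with $Q(u)\le H$. They correspond bijectively to the fractions in $(0,1)$ with denominator at most $H$. So $|\cW(H)|\le H^2$ and $|\cW(H)|\sim3H^2/\pi^2$. Since $Q_{n+2}\ge2Q_n$, their lengths are at most $2\log_2H$.

Call $u$ {\it primitive} if it is not a proper power of a word of even length. As $Q(v^k)\ge Q(v)^k$, only $O(H\log H)$ words in $\cW(H)$ are not primitive. The map $u\mapsto z_u$ is a bijection from primitive words to reduced numbers, and $Q(u)<\varepsilon(z_u)<2Q(u)$ for primitive $u$. In particular, $|\cR(H)|$ has the order of magnitude $H^2$.

\subsection{The flux is rarely small}
Fix $m\ge2$ and let $G=\SL_2(\Z/m\Z)$. On $G\times((0,1)\setminus\Q)$ consider the map
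\[
R(g,y)=\bigl(gA(a_1a_2),\,T_1^2(y)\bigr),\qquad y=[0;a_1,a_2,\ldots].
\]
We call a real function $\varphi(g,y)$ {\it local} if it is bounded and depends only on $g$ and on a fixed finite number of digits of $y$. Put $S_k\varphi=\sum_{i<k}\varphi\circ R^i$.

The map $R$ preserves the product $\mu$ of the uniform measure and the Gauss measure. It sends each set on which $(g,a_1,a_2)$ is constant bijectively onto a full fibre, with the distortion of $T_1^2$. So it is a Gibbs--Markov map. It is mixing, because the matrices $A(ab)=\mat1ba{ab+1}$ include, modulo $m$, the identity and the two elementary generators of $G$.

We use the following result of Melbourne and Nicol~\cite[Corollaries~2.3(c) and~2.5]{MN}, which holds for Lipschitz observables of mixing Gibbs--Markov maps and hence for local functions. If $\int\varphi\,d\mu=0$, then either $\varphi=\psi\circ R-\psi$ almost everywhere with $\psi$ bounded, or the sums $S_k\varphi$ satisfy the almost sure invariance principle with a variance $\sigma^2>0$. In the second case the processes $t\mapsto L^{-1/2}S_{\lfloor tL\rfloor}\varphi$ converge in distribution to $\sigma W_t$ as $L\to\infty$, where $W_t$ is a standard Brownian motion.

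\begin{lemma}\label{lem:clt}
Let $\varphi$ be a local function whose sum over some periodic orbit of $R$ is not zero. Then there is a constant $C$ such that, for all $\eta>0$,
\[
\limsup_{H\to\infty}H^{-2}\,\bigl|\{u\in\cW(H)\,:\,|S_{|u|/2}\varphi(I,z_u)|\le\eta\sqrt{\log H}\}\bigr|\le C\eta.
\]
\end{lemma}

\begin{proof}
Let $B(Y)$ be the set of words $u\in\cW(Y)\setminus\cW(Y/2)$ with $|S_{|u|/2}\varphi(I,z_u)|\le2\eta\sqrt{\log Y}$. The cylinders of these words in $(0,1)$ have length at least $1/(2Y^2)$. They are pairwise disjoint, because $Q_{n+2}\ge2Q_n$. Since $\varphi$ is local, replacing $z_u$ by any point $y$ of the cylinder of $u$ changes the sum by a bounded amount. Hence $|S_{|u|/2}\varphi(I,y)|\le3\eta\sqrt{\log Y}$ on this cylinder when $Y$ is large.

By L\'evy's theorem, $\frac1n\log Q_n$ tends to $\gamma=\pi^2/(12\log2)$ for almost every $y$. Put $L=(\log Y)/(2\gamma)$ and fix $\zeta\in(0,1)$. Then the cylinders of those $u\in B(Y)$ for which $|u|/2$ differs from $L$ by more than $\zeta L$ have total length $o(1)$ as $Y\to\infty$. Lebesgue measure on the fibre over $I$ is at most $2|G|\mu$. Therefore
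\begin{equation}\label{eq:bad}
\limsup_{Y\to\infty}\frac{|B(Y)|}{Y^2}\le4|G|\,\limsup_{Y\to\infty}\mu\Bigl(\min_{|k-L|\le\zeta L}|S_k\varphi|\le3\eta\sqrt{2\gamma L}\Bigr).
\end{equation}

If $\int\varphi\,d\mu\ne0$, the right-hand side vanishes by the ergodic theorem. So let $\int\varphi\,d\mu=0$. On long cylinders around the given periodic orbit, which have positive measure, the sums $S_k\varphi$ take arbitrarily large absolute values. Thus $\varphi$ is not the coboundary of a bounded function, and $\sigma>0$. The last limit superior in \eqref{eq:bad} is then at most the probability that $\min_{|t-1|\le\zeta}|\sigma W_t|\le3\eta\sqrt{2\gamma}$. We let $\zeta\to0$ and use that $W_1$ has a bounded density. This gives $\limsup|B(Y)|/Y^2\le C'\eta$ with $C'$ independent of $\eta$.

Finally, fix $r\ge1$. For large $H$, each word counted in the lemma lies in $\cW(2^{-r}H)$ or in one of the sets $B(2^{-i}H)$ with $0\le i<r$. So the limit superior in the lemma is at most $4^{-r}+\frac43C'\eta$. Now let $r\to\infty$.
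\end{proof}

\begin{lemma}\label{lem:small}
There is a constant $C$ with the following property. For each $\eta>0$, all but at most $(C\eta+o(1))H^2$ words $u\in\cW(H)$ satisfy $|\Phi(\Omega)|>\eta\sqrt{\log H}$ for every $A(u)$-invariant set $\Omega$ with $\varnothing\ne\Omega\subsetneq\PP(\F_p)$. Here the flux refers to $z_u$ and the period $|u|$.
\end{lemma}

\begin{proof}
There are finitely many sets $\Omega$, so we may fix one. Take $m=p$ and
\[
\varphi(g,y)=\sum_{n\in\{1,2\},\ g\delta_n\in\Omega}(c_n-c_{n+1}),
\]
where $\delta_n$ and $c_n$ are computed from the digits of $y$. This function is local. By \eqref{eq:flux} we have $S_{|u|/2}\varphi(g,z_u)=\Phi(g^{-1}\Omega)$ whenever $g^{-1}\Omega$ is $A(u)$-invariant. Let $z$ be as in Lemma~\ref{lem:family}, and choose $g\in G$ with $g(1:1)\notin\Omega$. Then $R^{2p}(g,z)=(g,z)$ and $S_{2p}\varphi(g,z)=j|\Omega|\ne0$. So Lemma~\ref{lem:clt} applies.
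\end{proof}

For $p=2$ the period matrix may permute the three directions cyclically, and then Lemma~\ref{lem:small} says nothing. In this case we move one edge further away from $[M]$.

\begin{lemma}\label{lem:two}
Let $p=2$. Consider the words $u\in\cW(H)$ for which $A(u)$ acts transitively on $\PP(\F_2)$. For all but $o(H^2)$ of them, the tree of $z_u$ has a finite $\theta$-invariant set of ascending edges with nonzero flux.
\end{lemma}

\begin{proof}
For any reduced $z$, the edges from $[\Z w+2M]$ to $[\Z w+4M]$, with $w\in M\setminus2M$, are indexed by the six points of $\PP(\Z/4\Z)$. These points form three fibres of size two over $\PP(\F_2)$. For an $A$-invariant $\Omega\subset\PP(\Z/4\Z)$ let $\Phi_2(\Omega)$ be the flux through the corresponding edges.

Let $z=z_u$ with $u$ as in the lemma. The zeros of $f$ modulo $2$ form an $A$-invariant set with at most two elements, so there are none and $f\equiv X^2+XY+Y^2\pmod 2$. By Lemma~\ref{lem:asc} all six edges are ascending. As the middle coefficient of $f$ is odd, $f$ takes both values $\pm1$ modulo $4$ on each fibre. Thus $\{f\equiv1\bmod4\}$ is an $A$-invariant set with exactly one point in each fibre. We fix a set $\Omega$ with one point in each fibre. It suffices to show that only $o(H^2)$ words preserve $\Omega$ and have $\Phi_2(\Omega)=0$. This will follow from Lemma~\ref{lem:clt} with $m=4$ and $\eta\to0$.

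We first write $\Phi_2$ as a sum of a local function. Apply Lemma~\ref{lem:passage} to the sublattices of index two in $M$. It shows that the crossings of our six edges and of their reverses are given by a reduced basis $(v,w)$ of such a sublattice and an index $0\le i\le j$ for which $2^iw/v$ is $N$-reduced. Such data give a crossing of the edge of $w$ if $i<j$ and $w\notin2M$. They give a crossing of the reversed edge of $v$ if $i>0$ and $v\notin2M$.

Exactly one of $v/2$, $w/2$, and $(v+w)/2$ lies in $M$. With $y=w/v$, a reduced basis of $M$ is given in the respective cases by
\begin{itemize}
\item $(v/2,w)$ if $y<1/2$, and $(v/2,w-v/2)$ otherwise;
\item $(v,w/2)$ if $y'<-2$, and $(v+w/2,w/2)$ otherwise;
\item $((v+w)/2,(v-w)/2)$.
\end{itemize}
By Lemma~\ref{lem:bases}, $(v,w)$ therefore occurs exactly once among the pairs
\begin{gather*}
(2w_{n-1},w_n),\quad(2w_{n-1},w_{n-1}+w_n),\quad(w_{n-1},2w_n),\\
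(w_{n-1}-w_n,2w_n),\quad(w_{n-1}+w_n,w_{n-1}-w_n)\qquad(n\in\Z).
\end{gather*}
For each of these five types, $2^iw/v$ is $N$-reduced if and only if $z_n$ and $-z_n'=[a_n;a_{n-1},\ldots]$ lie in certain finite unions of intervals with rational or infinite endpoints. This depends only on $a_{n-r},\ldots,a_{n+r}$ for some $r=r(N)$. The classes of $v$ and $w$ modulo $4M$ are determined by the type, the parity of $n$, and $A(a_1\cdots a_n)$ modulo $4$. We count one period of crossings by letting $r<n\le r+\ell$, and we group the indices $n$ in consecutive pairs. This yields a local function $\varphi$, independent of $z$, with $S_{\ell/2}\varphi(g,z)=\Phi_2(g^{-1}\Omega)$ whenever $\ell$ is even and $g^{-1}\Omega$ is $A$-invariant.

It remains to find a periodic orbit with nonzero sum. Lemma~\ref{lem:family} provides a vertex $[L]$ whose three outgoing edges have fluxes $j$, $j$, and $-2j$. Let $[M]$ be the endpoint of the first of these edges. After multiplying all lattices by a positive number we have $M=\langle1,z\rangle$ with $z$ reduced. Choose an even period of $z$ for which $A\equiv I\pmod 4$. Then the two edges in the fibre belonging to $[L]$ have different fluxes.

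For $k=1,2,3$ let $D_k$ be the flux of the point of $\Omega$ in the $k$-th fibre minus the flux of the other point of this fibre. Not all $D_k$ vanish, so one of $D_1+D_2$, $D_1+D_3$, $D_2+D_3$ is not zero. The matrix $\mat1201$ fixes one fibre pointwise and exchanges the points within each of the other two. By conjugation, the fixed fibre can be any of the three. Hence $\Phi_2(\Omega)-\Phi_2(g^{-1}\Omega)\ne0$ for some $g\in G$. One of the $R$-periodic points $(I,z)$ and $(g,z)$ thus has a nonzero sum.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $z\in\cR(H)$ as $z_u$ with $u\in\cW(H)$ primitive. The form $f$ has at most two zeros in $\PP(\F_p)$. Let $\Omega$ be the $A$-orbit of a direction that is not a zero. Since $f$ is $A$-invariant, $\Omega$ contains no zero of $f$.

Suppose that $p$ is odd. The group $\SL_2(\F_p)$ is generated by elements of order $p$, so it acts on $\PP(\F_p)$ by even permutations. A cycle of length $p+1$ is odd, and hence $\Omega\ne\PP(\F_p)$. Lemma~\ref{lem:small} with $\eta\to0$ shows that $\Phi(\Omega)\ne0$ for all but $o(H^2)$ numbers $z$. For these $z$, Theorem~\ref{thm:flux}~(3) gives a passage $(n,i)$ with $N$-aperiodic value $p^iz_n$. If $i=j$, then $T_N(p^iz_n)=z_{n+1}$ is $N$-aperiodic too. This proves (2), and (1) for odd $p$.

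For $p=2$ the same argument applies unless $A$ is transitive on $\PP(\F_2)$. The transitive case is covered by Lemma~\ref{lem:two} and Theorem~\ref{thm:flux}~(2). This proves (1).

We turn to (3). The matrices $A(ab)$ generate the finite group $\SL_2(\Z/N\Z)$ as a monoid. So there is a finite set $V$ of words of even length such that every word $u$ of even length has an extension $uv$ with $v\in V$ and $A(uv)\equiv I\pmod N$. We have $Q(uv)\le2Q(u)Q(v)$, and each word arises as such an extension at most $|V|$ times. Hence there is $c_0>0$ such that, for large $H$, at least $2c_0H^2$ primitive words $u\in\cW(H/2)$ satisfy $A(u)\equiv I\pmod N$.

For these words every single direction is $A(u)$-invariant. Choose $\eta>0$ small enough. By Lemma~\ref{lem:small}, for large $H$ at least $c_0H^2$ of the words satisfy $|\Phi(\{\delta\})|>\eta\sqrt{\log H}$ for all directions $\delta$. Take a direction that is not a zero of $f$ and apply Theorem~\ref{thm:flux}~(3). We obtain at least $c_0\eta H^2\sqrt{\log H}$ triples $(u,n,i)$ in which $(n,i)$ is a passage of $z=z_u$ with $1\le n\le|u|$ and $x=p^iz_n$ is $N$-aperiodic.

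Each such $x$ is $N$-reduced, and hence reduced. The lattice $w_{n-1}\langle1,x\rangle=\langle w_{n-1},p^iw_n\rangle$ lies between $NM$ and $M$. It is preserved by $\theta$, which acts trivially on $M/NM$. Thus $\varepsilon(x)\le\theta^{-1}<2Q(u)\le H$, that is, $x\in\cR(H)$.

Conversely, $x$ and $i$ determine $z_n$, and together with $n$ they determine the primitive word $u$. So each $x$ comes from at most $2(j+1)\log_2H$ triples. Since $|\cR(H)|\le H^2$, assertion (3) follows.
\end{proof}

\section{Perspectives}\label{sec:persp}

We expect that almost every reduced quadratic irrational is itself $N$-aperiodic. The flux alone does not seem able to show this. A typical period has about $\log H$ passages, and the flux detects only the excess of exits over entrances, which has size about $\sqrt{\log H}$.

The restriction to prime powers enters through Lemma~\ref{lem:return} and the finiteness of the flux. If $N$ has several prime factors, the walks take place in a product of trees, where removing finitely many edges does not cut off a branch.

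\begin{questions}
Let $N\ge2$.
\begin{enumerate}
\item Do the $N$-aperiodic numbers form a positive proportion of $\cR(H)$ as $H\to\infty$?
\item Do Theorems~\ref{thm:sqrt} and~\ref{thm:main}~(1) have analogues when $N$ is not a prime power?
\item Is it decidable whether a given quadratic irrational is $N$-periodic?
\end{enumerate}
\end{questions}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aka and U.~Shapira, On the evolution of continued fractions in a fixed quadratic field, {\it J. Anal. Math.} 134 (2018), 335--397.

\bibitem{AW} M.~Anselm and S.~H. Weintraub, A generalization of continued fractions, {\it J. Number Theory} 131 (2011), 2442--2460.

\bibitem{BGKWY} E.~B. Burger, J.~Gell-Redman, R.~Kravitz, D.~Walton, and N.~Yates, Shrinking the period lengths of continued fractions while still capturing convergents, {\it J. Number Theory} 128 (2008), 144--153.

\bibitem{DKW} K.~Dajani, C.~Kraaikamp, and N.~van der Wekken, Ergodicity of $N$-continued fraction expansions, {\it J. Number Theory} 133 (2013), 3183--3204.

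\bibitem{Durand} F.~Durand, Decidability of uniform recurrence of morphic sequences, {\it Internat. J. Found. Comput. Sci.} 24 (2013), 123--146; arXiv:1204.5393.

\bibitem{GNVW} D.~Gross, V.~Nesme, H.~Vogts, and R.~F. Werner, Index theory of one dimensional quantum walks and cellular automata, {\it Comm. Math. Phys.} 310 (2012), 419--454.

\bibitem{Kohel} D.~Kohel, {\it Endomorphism rings of elliptic curves over finite fields}, Ph.D. thesis, University of California, Berkeley, 1996.

\bibitem{KL} C.~Kraaikamp and N.~Langeveld, (Non)-matching and (non)-periodicity for $(N,\alpha)$-expansions, arXiv:2310.16585.

\bibitem{LRT} N.~Langeveld, L.~Rossi, and J.~M. Thuswaldner, Generalizations of Sturmian sequences associated with $N$-continued fraction algorithms, {\it J. Number Theory} 250 (2023), 49--83.

\bibitem{MN} I.~Melbourne and M.~Nicol, Almost sure invariance principle for nonuniformly hyperbolic systems, {\it Comm. Math. Phys.} 260 (2005), 131--146; arXiv:math/0503693.

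\bibitem{Pollicott} M.~Pollicott, Distribution of closed geodesics on the modular surface and quadratic irrationals, {\it Bull. Soc. Math. France} 114 (1986), 431--446.

\bibitem{RS} A.~M. Rockett and P.~Sz\"usz, {\it Continued fractions}, World Scientific, 1992.

\bibitem{Serre} J.-P. Serre, {\it Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
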